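\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\dom}{dom}

\title{Unavoidable induced subgraphs of large $k$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every sufficiently large $4$-vertex-critical graph contains a long path or a large half graph as an induced subgraph. Thus, for every $t$ and every bipartite $2P_2$-free graph $H$, there are only finitely many $4$-critical $(P_t,H)$-free graphs. This extends the finiteness results of Goedgebeur and Schaudt for $H=C_4$ and $t\le 8$, and of Kami\'nski and Pstrucha for complete bipartite $H$. No other graph $H$ of minimum degree at least two has this property.

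For $k\ge5$, one more unavoidable graph is needed. We use this to determine all graphs $H$ such that, for every $t$, there are only finitely many $k$-critical $(P_t,H)$-free graphs.

The finiteness results also hold for list coloring, and they give certifying polynomial time algorithms.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-vertex-critical} if its chromatic number is $k$ and drops whenever a vertex is deleted. For a set $\mathcal H$ of graphs, a graph is \emph{$\mathcal H$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal H$. One also studies \emph{$k$-critical $\mathcal H$-free} graphs, the $k$-chromatic $\mathcal H$-free graphs that are minimal under taking subgraphs. Their number is finite exactly when the number of $k$-vertex-critical $\mathcal H$-free graphs is finite~\cite{HMRSV}, so our finiteness statements can be read in either sense. When this number is finite, every $\mathcal H$-free graph that is not $(k-1)$-colorable has a certificate of constant size for this fact.

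We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices. Chudnovsky et al.~\cite{CGSZa} showed that the number of $4$-critical $P_t$-free graphs is finite for $t\le 6$ and infinite for $t\geq 7$. This raises the question of which second graph can be forbidden to restore finiteness.

Following work of Hell and Huang~\cite{HH}, Goedgebeur and Schaudt~\cite{GS} proved by computer that there are finitely many $4$-critical graphs in the $(P_7,C_4)$-free, the $(P_8,C_4)$-free and the $(P_7,C_5)$-free case, and they listed these graphs. The $(P_7,C_3)$-free case is finite too~\cite{BB}, while Zhou et al.~\cite{ZJSGH} found infinitely many $4$-critical $(P_{11},C_3)$-free graphs. Finiteness in the $C_4$-free cases was later extended as follows.

\begin{theorem}[Kami\'nski and Pstrucha~\cite{KP}]\label{thm:KP}
For all $k$, $s$ and $t$, the number of $k$-critical $(P_t,K_{s,s})$-free graphs is finite.
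\end{theorem}

Two recent results allow large complete bipartite subgraphs, at the price of much stronger restrictions on paths. The \emph{half graph} $H_h$ has vertices $a_1,\ldots,a_h,b_1,\ldots,b_h$ and edges $a_ib_j$ for $i\le j$. For every $k$, Beaton and Cameron~\cite{BC} proved finiteness for $(P_5,H_h)$-free graphs, and Rz\k{a}\.zewski~\cite{R} proved it for $(P_4+sP_1)$-free graphs.

Our main theorem contains Theorem~\ref{thm:KP} and both of these results. Let $K^+_{h,h}$ be obtained from $K_{h,h}$ by attaching a pendant vertex to each vertex.

\begin{theorem}\label{thm:main}
For all $k\ge4$ and $h\ge1$ there is a number $N$ such that every $k$-vertex-critical graph with more than $N$ vertices contains $P_h$, $H_h$ or $K^+_{h,h}$ as an induced subgraph. If $k=4$, it contains $P_h$ or $H_h$.
\end{theorem}

A \emph{chain graph} is a bipartite $2P_2$-free graph. The neighborhoods on each side of such a graph are nested, so the chain graphs are exactly the induced subgraphs of half graphs. Let $F_s$ be obtained from $K_{s,s}$ by attaching a pendant vertex to one vertex on each side and adding $s$ isolated vertices. From Theorem~\ref{thm:main} and matching constructions we obtain the following results.
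\begin{itemize}
\item For every $t$ and every chain graph $H$, there are finitely many $4$-critical $(P_t,H)$-free graphs.
\item If $H$ has minimum degree at least two and is not a chain graph, then for some $t$ there are infinitely many $4$-critical $(P_t,H)$-free graphs. This applies to $H=C_5$.
\item Let $k\ge5$ and let $H$ be any graph. There are finitely many $k$-critical $(P_t,H)$-free graphs for every $t$ if and only if $H$ is an induced subgraph of some $F_s$.
\item For every $t$ and every chain graph $H$, list $3$-coloring of $(P_t,H)$-free graphs has a certifying polynomial time algorithm.
\end{itemize}
For $3$-coloring all $P_t$-free graphs with $t\ge 8$, only a quasi-polynomial algorithm is known~\cite{PPR}.

Our proofs do not use a computer. They rely on Ramsey's theorem, so the bounds are very large and give no explicit lists. They also leave open the $(P_8,C_5)$-free case and the $(P_t,C_3)$-free cases with $8\le t\le10$.

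In Section~\ref{sec:bound} we bound the size of obstructions to list coloring. In Section~\ref{sec:results} we derive the results above and give the constructions.

\section{A generic bound on the size of obstructions}\label{sec:bound}

We start from a list coloring instance that has no small obstruction, and we repeatedly shrink its lists and pass to a component. If this goes on for many rounds, the vertices met along the way contain a half graph or a long induced path.

Branching on a color, updating lists, and ignoring edges between disjoint lists are standard tools; see~\cite{CGSZb} for the use of precoloring and updating to bound obstructions. The idea of joining vertices from nested components by short paths is borrowed from the splitter game of Grohe et al.~\cite{GKS}.

\subsection{Preparation}

Throughout, $q\ge3$ is the number of colors, $[q]=\{1,\ldots,q\}$, and $G|U$ is the subgraph of $G$ induced by $U$. A \emph{list assignment} $L$ for $G$ assigns a set $L(v)\subseteq[q]$ to each vertex $v$ of a set $\dom L\subseteq V(G)$. A set $W\subseteq\dom L$ is \emph{$L$-colorable} if $G|W$ has a proper coloring in which each $v$ has a color from $L(v)$. We use the following terms.
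\begin{itemize}
\item $L'$ \emph{refines} $L$ if $\dom L'\subseteq\dom L$ and $L'(v)\subseteq L(v)$ for all $v\in\dom L'$.
\item $L$ is \emph{wide} if each of its lists has at least two colors.
\item $L$ is \emph{$n$-hard} if $\dom L$ is not $L$-colorable, but all its subsets of size at most $n$ are.
\item The \emph{conflict graph} $G_L$ has vertex set $\dom L$, and its edges are the edges $uv$ of $G$ with $L(u)\cap L(v)\ne\emptyset$.
\end{itemize}
If $L$ is $n$-hard, then $|\dom L|>n$, and $L$ is $n'$-hard for all $n'\le n$.

\begin{lemma}\label{lem:branch}
Let $L$ be $(n^2+n)$-hard, where $n\geq1$. Let $X\subseteq\dom L$ and $c\in[q]$. Then $L$ has an $n$-hard refinement $L'$ with the same domain such that one of the following holds.
\begin{enumerate}[(a)]
\item No vertex $x\in X$ has $c\in L'(x)$.
\item There is a vertex $y\in X$ with $c\in L(y)$ such that no neighbor $u\in\dom L$ of $y$ has $c\in L'(u)$.
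\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=\{y\in X: c\in L(y)\}$. Obtain $L^0$ from $L$ by deleting $c$ from the lists of all vertices of $X$. For $y\in Y$, obtain $L^y$ from $L$ by deleting $c$ from the lists of all neighbors of $y$. The set $\dom L$ is colorable from none of these assignments.

Suppose that none of them is $n$-hard. Then there are sets $W_0$ and $W_y$, for $y\in Y$, of size at most $n$ that are not $L^0$-colorable and not $L^y$-colorable, respectively. The union of $W_0$ and the sets $W_y$ with $y\in W_0\cap Y$ has size at most $n+n^2$, so it has an $L$-coloring. By the choice of $W_0$, some $y\in W_0\cap Y$ gets color $c$. No neighbor of $y$ then gets color $c$, and so $W_y$ is $L^y$-colored, a contradiction.
\end{proof}

The next lemma removes the vertices with a single color and passes to a component.

\begin{lemma}\label{lem:split}
Let $L$ be $(q+1)n$-hard, where $n\geq 1$. Then there is a set $U\subseteq\dom L$ such that the restriction $L|U$ is wide, has a connected conflict graph, and has an $n$-hard refinement with domain $U$.
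\end{lemma}
\begin{proof}
Since $L$ is $2$-hard, no list is empty and no two adjacent vertices have the same list of size one. Let $U^+$ be the set of vertices whose lists have size at least two. For $v\in U^+$, obtain $K(v)$ from $L(v)$ by deleting every color $c$ such that $v$ has a neighbor with list $\{c\}$.

A $K$-coloring of $U^+$ would extend to an $L$-coloring of $\dom L$, so there is none. Edges of $G$ between different components of $G_{L|U^+}$ join vertices with disjoint lists. Hence the vertex set $U$ of some component is not $K$-colorable.

Let $W\subseteq U$ with $|W|\le n$. For each $v\in W$ and each $c\in L(v)\setminus K(v)$, add a neighbor of $v$ with list $\{c\}$. The resulting set has size at most $(q+1)n$, so it has an $L$-coloring, and this restricts to a $K$-coloring of $W$. Thus $K|U$ is $n$-hard.
\end{proof}

We shall need conflict graphs to have no long induced paths. With three colors, any two lists of a wide assignment intersect, so its conflict graph is an induced subgraph of $G$. With more colors, the conflict graph may have much longer induced paths than $G$. To control them we use the following result.

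\begin{theorem}[Galvin et al.~\cite{GRS}]\label{thm:GRS}
For all $h$ and $m$ there is an $n$ such that every $P_h$-free graph with a path on $n$ vertices contains $K_{m,m}$ as a subgraph. Here neither the path nor the $K_{m,m}$ need be induced.
\end{theorem}

\begin{lemma}\label{lem:thread}
For all $q$ and $h$ there is an $\ell$ such that $G_L$ is $P_\ell$-free whenever $G$ is $(P_h,K^+_{h,h})$-free and $L$ is a list assignment for $G$.
\end{lemma}
\begin{proof}
A \emph{thread} is an induced path of $G_L$ with at least two vertices, for any such $G$ and $L$. Suppose that there are arbitrarily long threads. Consecutive vertices of a thread have intersecting lists, and
\begin{equation}\label{eq:thread}
\mbox{non-consecutive vertices of a thread with intersecting lists are non-adjacent in $G$.}
\end{equation}
The \emph{word} of a thread is its sequence of lists, and a \emph{factor} is a contiguous part of a word.

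Choose a minimal set $\mathcal L$ of lists such that there are arbitrarily long threads using only lists from $\mathcal L$. By minimality, there is an $\ell_0\ge2$ such that every such thread on $\ell_0$ vertices uses all of $\mathcal L$. Next choose a minimal set $\mathcal W\subseteq\mathcal L^{\ell_0}$ such that there are arbitrarily long threads whose factors of length $\ell_0$ all lie in $\mathcal W$. Call a thread \emph{regular} if it has this property and at least $\ell_0$ vertices. Fix $\omega\in\mathcal W$. By minimality, there is an $\ell_1\ge\ell_0$ such that every regular thread on $\ell_1$ vertices has $\omega$ as a factor. In particular $\omega$ is the word of a thread, so it contains every member of $\mathcal L$.

Cut a very long regular thread into \emph{blocks} of $\ell_1$ consecutive vertices. By Theorem~\ref{thm:GRS}, its vertices span an arbitrarily large complete bipartite subgraph of $G$. After shrinking both sides by a bounded factor, we may assume that the vertices of this subgraph lie in distinct, pairwise non-consecutive blocks. By the pigeonhole principle and the bipartite Ramsey theorem, we find among these blocks $A_1,\ldots,A_h$ on one side and $B_1,\ldots,B_h$ on the other with the following properties. All $A_i$ have the same word, and all $B_j$ have the same word. Moreover, there is a $0/1$-matrix $M$ such that, for all $i$ and $j$, the $p$-th vertex of $A_i$ is adjacent in $G$ to the $r$-th vertex of $B_j$ if and only if $M(p,r)=1$.

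The matrix $M$ is not zero. Each row and each column has an associated list, and by~\eqref{eq:thread} we have $M(p,r)=0$ whenever the lists of row $p$ and column $r$ intersect.

\begin{claim}\label{clm:corner}
No $2\times2$ submatrix of $M$ on consecutive rows and consecutive columns has exactly one entry equal to $1$.
\end{claim}
Suppose that the rows are $p,p'$, the columns are $r,r'$, and only $M(p,r)$ equals $1$. Take the vertices in positions $p,p'$ of all $A_i$ and in positions $r,r'$ of all $B_j$. By~\eqref{eq:thread}, those in the blocks $A_i$ induce a matching, and so do those in the blocks $B_j$. Together they induce $K^+_{h,h}$, a contradiction. This proves Claim~\ref{clm:corner}.
\medskip

Let $I$ be an interval of rows and $J$ an interval of columns in which $\omega$ occurs, and index both by $1,\ldots,\ell_0$. The submatrix on $I\times J$ is zero at all positions $(p,r)$ with $|p-r|\le1$. If it had an entry $1$, choose one with $|p-r|$ minimum. Moving $p$ one step towards $r$, and $r$ one step towards $p$, gives a submatrix that contradicts Claim~\ref{clm:corner}. So $M$ is zero on $I\times J$.

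By Claim~\ref{clm:corner}, a column next to a column that is zero on $I$ is constant on $I$. Its list occurs in $\omega$, so this constant is $0$. Hence all rows in $I$ are zero. In the same way, a row next to a zero row is constant, and it has a zero in $J$. Thus $M=0$, a contradiction.
\end{proof}

\subsection{The refinement procedure}

\begin{theorem}\label{thm:generic}
For all $q$, $h$ and $\ell$ there is a number $N$ with the following property. Let $G$ be an $H_h$-free graph such that $G_L$ is $P_\ell$-free for every wide list assignment $L$. Then $G$ has no $N$-hard list assignment.
\end{theorem}
\begin{proof}
Choose $\rho$ such that every graph on $\rho$ vertices has a clique of size $q+1$ or a stable set of size $h$. Choose $m$ such that every labeling of the $4$-subsets of $[m]$ with $q\ell^2+1$ labels is constant on the $4$-subsets of some set of size $\max\{2\rho+2,\ell+2\}$. Put $n_m=m$. Obtain $n_{i-1}$ from $(q+1)n_i$ by applying the map $n\mapsto n^2+n$ exactly $q2^{m^2\ell}$ times, and let $N=n_0$.

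Suppose that $L_0$ is an $N$-hard list assignment with domain $U_0$.

\begin{claim}\label{clm:procedure}
There are list assignments $L_1,\ldots,L_m$ with domains $U_1,\ldots,U_m$, distinct vertices $r_i\in U_i$, and paths $Q_{ij}$ for $1\le i<j\le m$, with the following properties. Here $S_i$ denotes the union of the sets $V(Q_{jj'})$ with $j<j'\le i$.
\begin{enumerate}[(a)]
\item For $i\ge1$, the assignment $L_i$ is wide and refines $L_{i-1}$, and $G_{L_i}$ is connected.
\item $Q_{ij}$ is a path from $r_i$ to $r_j$ in $G_{L_i}$ with fewer than $\ell$ vertices.
\item For all $i\ge1$, $v\in U_i$ and $c\in L_i(v)$, there is a vertex $y\in U_{i-1}$ such that $c\in L_{i-1}(y)$, $N_G(y)\cap S_{i-1}=N_G(v)\cap S_{i-1}$, and no neighbor $u\in U_i$ of $y$ has $c\in L_i(u)$.
\end{enumerate}
\end{claim}
We construct these objects in rounds. Along with $L_i$ we keep an $n_i$-hard refinement $K_i$ of $L_i$ with domain $U_i$, starting with $K_0=L_0$.

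In round $i$ we have $|S_{i-1}|\le m^2\ell$. For $T\subseteq S_{i-1}$, let
\[X_T=\{v\in U_{i-1}:N_G(v)\cap S_{i-1}=T\}.\]
Starting from $K_{i-1}$, apply Lemma~\ref{lem:branch} successively to all pairs $(X_T,c)$ with $c\in[q]$. This gives a $(q+1)n_i$-hard assignment $L$. Lemma~\ref{lem:split} then gives $U_i$, the assignment $L_i=L|U_i$, and $K_i$. So (a) holds.

If $v\in U_i\cap X_T$ and $c\in L_i(v)$, then the application of Lemma~\ref{lem:branch} to $(X_T,c)$ had its second outcome. Lists only shrink, so the vertex $y$ of that outcome satisfies (c).

Since $|U_i|>n_i\ge m$, we can choose $r_i\in U_i$ different from the earlier vertices $r_j$. For $1\le j<i$, both $r_j$ and $r_i$ lie in the connected $P_\ell$-free graph $G_{L_j}$. Let $Q_{ji}$ be a shortest path between them in this graph. Then (b) holds, and Claim~\ref{clm:procedure} is proved.
\medskip

Let $i<j<i'<j'$. A \emph{clash} of $\{i,j,i',j'\}$ is a triple $(p,p',c)$ such that the $p$-th vertex $w$ of $Q_{ij}$ is adjacent in $G$ to the $p'$-th vertex $w'$ of $Q_{i'j'}$, and $c\in L_i(w)\cap L_{i'}(w')$. Label each $4$-subset of $[m]$ with one of its clashes, or with $0$ if it has none. By the choice of $m$, there are indices $i_1<i_2<\cdots$, at least $\max\{2\rho+2,\ell+2\}$ in number, whose $4$-subsets all have the same label.

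\medskip
First assume that this label is a clash $(p,p',c)$. For $1\le\alpha\le\rho+1$, let $\sigma(\alpha)=i_{2\alpha-1}$ and $R_\alpha=Q_{i_{2\alpha-1}i_{2\alpha}}$. For $\alpha\le\rho$, let $w_\alpha$ be the $p$-th vertex of $R_\alpha$. For $\alpha\ge2$, let $w'_\alpha$ be its $p'$-th vertex. The $L_{\sigma(\alpha)}$-lists of these vertices contain $c$, and $w_\alpha$ is adjacent to $w'_\beta$ whenever $\alpha<\beta$.

For $1\le\beta\le\rho$, let $y_\beta$ be the vertex given by Claim~\ref{clm:procedure}(c) for $i=\sigma(\beta+1)$, $v=w'_{\beta+1}$ and the color $c$. With this value of $i$ we have the following.
\begin{itemize}
\item If $\alpha\le\beta$, then $w_\alpha$ lies in $S_{i-1}$ and is adjacent to $w'_{\beta+1}$. So $w_\alpha$ is adjacent to $y_\beta$.
\item If $\alpha>\beta$, then $\sigma(\alpha)\ge i$, and hence $w_\alpha\in U_i$ and $c\in L_i(w_\alpha)$. So $w_\alpha$ is not adjacent to $y_\beta$.
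\item If $\alpha>\beta$, then $\sigma(\alpha+1)-1\ge i$, and hence $y_\alpha\in U_i$ and $c\in L_i(y_\alpha)$. So $y_\alpha$ is not adjacent to $y_\beta$.
\end{itemize}
The first two items show that the $w_\alpha$ are pairwise distinct, and so are the $y_\alpha$. Since $N\ge q+1$, the graph $G|U_0$ has no clique of size $q+1$. Hence there is a set $J$ of $h$ indices such that $\{w_\alpha:\alpha\in J\}$ is stable. This set contains no $y_\beta$ with $\beta\in J$, because $y_\beta$ is adjacent to $w_\beta$. So the vertices $w_\alpha,y_\alpha$ with $\alpha\in J$ induce $H_h$, a contradiction.

\medskip
Now assume that the label is $0$. For $1\le\alpha\le\ell+1$, let $T_\alpha=Q_{i_\alpha i_{\alpha+1}}$. For each vertex $v$ on one of these paths, let $\nu(v)$ be the least $\alpha$ with $v\in V(T_\alpha)$, and put $L^*(v)=L_{i_{\nu(v)}}(v)$. Then $L^*$ is wide. If $v\in V(T_\alpha)$, then $L_{i_\alpha}(v)\subseteq L^*(v)$. So every $T_\alpha$ is a path of $G_{L^*}$, and $G_{L^*}$ is connected.

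An edge $uv$ of $G_{L^*}$ with $\nu(v)\ge\nu(u)+2$ would give a clash between $T_{\nu(u)}$ and $T_{\nu(v)}$. So $\nu$ changes by at most one along each edge of $G_{L^*}$.

The path $T_{\ell+1}$ has distinct ends, so it has an edge $uv$. The list $L^*(u)$ contains $L_{i_{\ell+1}}(u)$, and thus meets $L_{i_{\ell+1}}(v)$. If $\nu(u)\le\ell-1$, this gives a clash between $T_{\nu(u)}$ and $T_{\ell+1}$. Hence $\nu(u)\ge\ell$. As $\nu(r_{i_1})=1$, a shortest path from $r_{i_1}$ to $u$ in $G_{L^*}$ has at least $\ell$ vertices. This contradicts the assumption that $G_{L^*}$ is $P_\ell$-free.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Unavoidable induced subgraphs}

We prove Theorem~\ref{thm:main} in a stronger form, for list coloring.

\begin{theorem}\label{thm:list}
For all $q\geq 3$ and $h\geq 1$ there is a number $N$ with the following property. Let $G$ be $(P_h,H_h)$-free and, if $q\ge4$, also $K^+_{h,h}$-free. Let $L$ assign a subset of $[q]$ to each vertex of $G$. If $G$ is not $L$-colorable, then some set of at most $N$ vertices is not $L$-colorable.
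\end{theorem}
\begin{proof}
If $q=3$, the conflict graph of a wide assignment is an induced subgraph of $G$, so Theorem~\ref{thm:generic} applies with $\ell=h$. If $q\ge4$, it applies with the number $\ell$ from Lemma~\ref{lem:thread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=k-1$, and give every vertex of a $k$-vertex-critical graph the list $[q]$. If the graph has more than $N$ vertices, this contradicts the conclusion of Theorem~\ref{thm:list}. So the graph contains one of the graphs excluded there.
\end{proof}

\begin{corollary}
For fixed $q$ and $h$, list $q$-coloring has a certifying polynomial time algorithm on the graphs of Theorem~\ref{thm:list}.
\end{corollary}
\begin{proof}
Test all sets of at most $N$ vertices. This either finds a non-colorable set or shows that a coloring exists. In the second case, reduce the lists to single colors one vertex at a time, using the same test to keep the instance colorable.
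\end{proof}

\subsection{Previously known results}

Each of the following finiteness results is a special case of Theorem~\ref{thm:main}.
\begin{itemize}
\item The $(P_t,K_{s,s})$-free case~\cite{KP}, and with it the $C_4$-free cases of~\cite{GS,HH}, since $H_h$ and $K^+_{h,h}$ contain $K_{s,s}$ for large $h$.
\item The $(P_5,H_h)$-free case~\cite{BC}, since $K^+_{2,2}$ contains an induced $P_5$.
\item The $(P_4+sP_1)$-free case~\cite{R}, since all three graphs contain an induced $P_4+sP_1$ for large $h$.
\end{itemize}
The explicit lists in~\cite{GS,HH} and the much smaller bound in~\cite{R} do not follow from our proof.

\subsection{Infinite families}

We now build critical graphs without long induced paths in which the cycles of small length are tightly controlled. The underlying path with lists is a propagation path in the sense of~\cite{CGSZb}. Chords that cut its induced subpaths short without changing its colorings also appear in the infinite families of~\cite{CGSZa,ZJSGH}.

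Let $q=k-1\ge3$. A \emph{link} is a graph $R$ obtained from a $k$-chromatic graph whose proper subgraphs are all $q$-colorable by deleting one edge. The ends of that edge are the \emph{terminals} of $R$. A link is connected and $q$-colorable, and its terminals get the same color in every $q$-coloring. We use two kinds of links.
\begin{itemize}
\item The \emph{clique link} is $K_{k}$ minus an edge.
\item An \emph{$m$-sparse link} has no cycle of length at most $m$, and its terminals are at distance more than $m$. These exist for every $m$, because there are graphs of arbitrarily large girth and chromatic number~\cite{E}.
\end{itemize}

Let $d=1$ if $q=3$, and $d=4$ if $q\ge4$. Let $c_0,c_1,\ldots$ be the sequence of period six that starts with $1,2,1,3,d,3$. For a positive multiple $n$ of six, put $\Lambda_0=\{c_1\}$, $\Lambda_n=\{c_n\}$, and $\Lambda_i=\{c_i,c_{i+1}\}$ for $0<i<n$. The graph $\Gamma$ consists of a path $v_0\ldots v_n$, a clique $Z=\{z_1,\ldots,z_q\}$, and the edges $v_iz_c$ for $c\notin\Lambda_i$.

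Obtain $G'$ from $\Gamma$ by replacing each edge $uv$ with a copy of a link $R$ with terminals $u,u'$, an edge $u'v'$, and a copy of $R$ with terminals $v',v$. All vertices other than $u$ and $v$ are new. We call $u'v'$ the \emph{middle edge} of $uv$, and write $f_i$ for the middle edge of $v_iv_{i+1}$. For $0\le j<n/6$, let $x_j$ be the end of $f_{6j}$ linked to $v_{6j}$, and let $y_j$ be the end of $f_{6j+3}$ linked to $v_{6j+3}$. Let $X$ consist of both ends of all $f_{6j}$, and $Y$ of both ends of all $f_{6j+3}$.

The graph $G_n$ is obtained from $G'$ by adding \emph{extra edges}, in one of three ways.
\begin{enumerate}[(A)]
\item $k=4$, the link is $m$-sparse, and the extra edges are $x_iy_j$ for $i\le j$.
\item $k\ge5$, the link is $m$-sparse, and the extra edges are $x_iy_j$ for all $i,j$.
\item $k\ge5$, the link is the clique link, and the extra edges are all edges between $X$ and $Y$.
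\end{enumerate}
In each case, any two disjoint extra edges are joined by an extra edge.

\begin{lemma}\label{lem:family}
The following assertions hold.
\begin{enumerate}[(a)]
\item $G_n$ has a $k$-vertex-critical induced subgraph with at least $n$ vertices.
\item $G_n$ is $P_t$-free for some $t$ that depends only on $k$ and $R$.
\item In cases (A) and (B), every cycle of length at most $m$ in $G_n$ consists of extra edges.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A $q$-coloring of $G_n$ gives one of $\Gamma$, and we may assume that $z_c$ has color $c$. By induction, $v_i$ has color $c_{i+1}$ for all $i<n$. Then $v_{n-1}$ and $v_n$ both have color $c_n$, which is impossible.

Now fix $0\le j<n$. Give $z_c$ color $c$, and give $v_i$ color $c_{i+1}$ if $i\le j$ and color $c_i$ if $i>j$. This colors $\Gamma-v_jv_{j+1}$ properly, and it extends through the links to $G'-f_j$. The vertices of $X$ get colors from $\{1,2\}$, and those of $Y$ get colors from $\{3,d\}$. So in cases (B) and (C) the extra edges are properly colored. In case (A), if $y_{i'}$ has color $1$ then $6i'+3\le j$, and so every $x_i$ with $i\le i'$ has color $2$. Thus $G_n-f_j$ is $q$-colorable in all cases. A minimal induced subgraph of $G_n$ that is not $q$-colorable therefore contains all of $f_0,\ldots,f_{n-1}$.

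(b) Let $P$ be an induced path of $G_n$. Since disjoint extra edges are joined by an edge, $P$ has at most three extra edges. Deleting these edges and the vertices of $Z$ cuts $P$ into at most $q+4$ paths of $G'-Z$.

Each component of $G'-Z-\{f_0,\ldots,f_{n-1}\}$ has at most $b=(2q+2)|V(R)|$ vertices. The $v_i$ lie in distinct components, and $f_i$ joins the component of $v_i$ to that of $v_{i+1}$. So a path of $G'-Z$ with more than $9b$ vertices uses nine consecutive edges $f_i,\ldots,f_{i+8}$. It then contains both $x_j$ and $y_j$ for some $j$, and the extra edge $x_jy_j$ is a chord of it. Hence $P$ has at most $q+9b(q+4)$ vertices.

(c) A cycle that uses an edge of a link either lies in that link or passes through it from one terminal to the other. So it has length more than $m$. Every middle edge has an end that meets no extra edge, so a cycle that uses a middle edge also uses an edge of a link.
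\end{proof}

\subsection{$4$-critical $(P_t,H)$-free graphs}

\begin{theorem}\label{thm:four}
The following assertions hold.
\begin{enumerate}[(a)]
\item If $H$ is a chain graph, then for every $t$ there are only finitely many $4$-critical $(P_t,H)$-free graphs.
\item If $H$ has minimum degree at least two and is not a chain graph, then for some $t$ there are infinitely many $4$-critical $(P_t,H)$-free graphs.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply Theorem~\ref{thm:main} with $h\ge t$ so large that $H$ is an induced subgraph of $H_h$.

For (b), take the graphs $G_n$ of case (A) with $m=|V(H)|$. By Lemma~\ref{lem:family}, it suffices to show that they are $H$-free. Suppose that $H$ is an induced subgraph of $G_n$, and that some edge $e$ of $H$ is not an extra edge. By Lemma~\ref{lem:family}(c), $e$ is a bridge of $H$. As $H$ has minimum degree at least two, each side of this bridge contains a cycle, and hence an extra edge. These two edges are joined by an extra edge, which must be $e$, a contradiction.

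So all edges of $H$ are extra edges. As $H$ has no isolated vertex, it is an induced subgraph of the half graph on the vertices $x_j$ and $y_j$. Hence $H$ is a chain graph, a contradiction.
\end{proof}

In particular, $C_4$ is the only cycle $C$ such that the number of $4$-critical $(P_t,C)$-free graphs is finite for all $t$. So the $(P_7,C_5)$-free result of~\cite{GS} does not extend to all paths.

The degree condition in (b) cannot be dropped, as $H=P_6$ shows~\cite{CGSZa}. We do not know the full classification for graphs $H$ with a vertex of degree at most one.

\subsection{$k$-critical $(P_t,H)$-free graphs for $k\ge5$}

For $k\geq 5$ the classification is complete. We use the theorem of Ho\`ang et al.~\cite{HMRSV} that, for each $k\ge5$, there are infinitely many $k$-vertex-critical $2P_2$-free graphs.

\begin{theorem}\label{thm:five}
Let $k\ge5$ and let $H$ be a graph. The number of $k$-critical $(P_t,H)$-free graphs is finite for every $t$ if and only if $H$ is an induced subgraph of $F_s$ for some $s$.
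\end{theorem}
\begin{proof}
The graph $F_s$ is a chain graph, and it is an induced subgraph of $K^+_{2s,2s}$. So sufficiency follows from Theorem~\ref{thm:main}.

For necessity, assume that the number is finite for every $t$. Since $2P_2$-free graphs are $P_5$-free, the theorem of Ho\`ang et al.\ shows that $H$ is $2P_2$-free. By Lemma~\ref{lem:family}, the graphs of case (B) with $m=|V(H)|$ have no odd cycle of length at most $m$, and one of them contains $H$. So $H$ is bipartite. By the same lemma, $H$ is an induced subgraph of some $G_n$ of case (C).

Being $2P_2$-free, $H$ has at most one component with an edge. Since $F_s$ has $s$ isolated vertices, we may assume that $H$ is connected.

Call the vertices of $\Gamma$ \emph{old}, and the non-terminal vertices of links \emph{inner}. The neighbors of an old vertex are inner. The neighbors of an inner vertex are the two terminals of its link and the other inner vertices of that link. The neighbors in $G'$ of an end of a middle edge are the other end and a clique of inner vertices. As $H$ is triangle-free, a vertex of degree at least three in $H$ is therefore old or meets an extra edge of $H$.

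Moreover, every induced $C_4$ of $G_n$ lies in $X\cup Y$. Otherwise it would contain an inner vertex, and hence both terminals of a link. But all common neighbors of these terminals are inner vertices of that link, and these are pairwise adjacent.

First assume that $H$ is a tree. It has diameter at most three, so it is either a star with at most one edge subdivided once, or it has two adjacent vertices $x,y$ of degree at least three. In the first case it is an induced subgraph of some $F_s$. In the second case neither $x$ nor $y$ is old, so both meet extra edges of $H$. As $H$ is triangle-free, the sets $X\cap V(H)$ and $Y\cap V(H)$ are stable, and we may assume that $x\in X$ and $y\in Y$. Each of $x$ and $y$ has at most one neighbor in $H$ outside $X\cup Y$. So $H$ contains two vertices of $X$ and two of $Y$, and thus a cycle, a contradiction.

Now assume that $H$ has a cycle. As a chain graph, it then has an induced $C_4$. Since $H$ is triangle-free, $B=V(H)\cap(X\cup Y)$ induces a complete bipartite graph with sides $X\cap V(H)$ and $Y\cap V(H)$, each of size at least two.

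Every vertex outside $X\cup Y$ has at most one neighbor in $X\cup Y$. The same holds for the two ends of an edge of $G_n-(X\cup Y)$ taken together. So an edge of $H-B$ would form an induced $2P_2$ with some edge of $H|B$. Hence every vertex of $H-B$ is a pendant vertex attached to $B$. Each vertex of $B$ has at most one such neighbor, since its neighbors outside $X\cup Y$ form a clique. Two vertices on the same side cannot both have one, since $H$ is $2P_2$-free. Therefore $H$ is an induced subgraph of some $F_s$.
\end{proof}

For example, the chair, the banner and $C_4+P_1$ are induced subgraphs of $F_2$. The corresponding finiteness results for $P_5$-free graphs (see~\cite{BC} and the references there) thus hold for all $P_t$-free graphs.

On the other hand, $K_{3,3}$ minus an edge is a chain graph that is an induced subgraph of no $F_s$. So Theorem~\ref{thm:four}(a) has no analogue for $k\ge5$, and the graph $K^+_{h,h}$ cannot be omitted from Theorem~\ref{thm:main}.

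\end{document}
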